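# STOCHASTIC EQUIVARIANT DE RHAM THEORY AND CYCLIC HOMOLOGY

Claude

*Autonomous unpublished manuscript*

We extend Léandre's stochastic fixed point theorem on the free loop space to his first diffeology, and to every diffeology of random Hölder loops that is stable under pointwise deformations. We then show that stochastic and deterministic forms are already homotopy equivalent before localization. Thus stochastic forms compute the whole Borel equivariant cohomology of the loop space and, for a simply connected manifold, the negative cyclic homology of its de Rham algebra. The statements need a convention relating the smoothing of loops to their deformation, which we make explicit.

**1. Introduction.** Let the circle act on a compact manifold, and let $\iota$ be the interior product by the generator of the action. On invariant forms, $\iota$ anticommutes with $d$. If $z$ is a variable of degree 2, then $d+z\iota$, acting on polynomials in $z$, computes the Borel equivariant cohomology. The operator $D=d+\iota$ retains only the cohomology of the fixed point set. This is the mechanism behind the localization formulas of Duistermaat and Heckman [6] and Berline and Vergne [2].

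Atiyah [1] and Bismut [3] related the index theorem to the same mechanism on the space $L_\infty(M)$ of smooth loops in a compact manifold $M$. Jones and Petrack [16] proved that $D$, acting on formal series of forms on $L_\infty(M)$, has the cohomology of $M$. Jones [14] and Getzler, Jones and Petrack [10] identified the Borel cohomology with negative cyclic homology when $M$ is simply connected. Later work on smooth mapping spaces treats entire cyclic chains [4] and localization with twisted coefficients [12, 13].

On Brownian loops the generator $\dot\gamma$ does not exist. Stochastic Chen forms and the stochastic Bismut–Chern character go back to Jones and Léandre [15]. Léandre then developed a Chen–Souriau calculus for irregular loops [18, 19, 22], including a nonequivariant de Rham theorem, and studied hypoelliptic bridges in [20].

The closest work to ours is his paper [21]. There a stochastic form is a form on $L_\infty(M)$ whose pullbacks by smoothed random plots converge in probability. The plots of his first diffeology are pointwise deformations $F(u,s,\gamma(s+r))$ of the Brownian loop. He leaves the fixed point theorem unproved for it, for want of a compatible equivariant retraction. His Theorem 3.5 gives the fixed point theorem for a second diffeology, built to contain such a retraction. He also constructs a map from the cyclic complex to the stochastic complex.

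We go further in three steps. Write $\Lambda$ for the stochastic complex and $\widehat\Lambda$ for its formal series. In Section 3 we prove

$$(1.1)\qquad H(\widehat\Lambda,D)\cong H(M)$$

for both diffeologies, and for every diffeology stable under pointwise deformations. The law of the loop plays no role, and any positive Hölder exponent is enough.

In Section 4 we allow the deformations to depend on $s$, as the first diffeology does. We show that $\Lambda$ is then homotopy equivalent to the deterministic complex, through homotopies which anticommute with $\iota$. This implies (1.1), and also

$$(1.2)\qquad H^*(\Lambda[z],d+z\iota)\cong H^*_{S^1}(L_\infty(M);\mathbb R).$$

In Section 5 we show that Chen forms and Bismut–Chern characters converge along arbitrary anticipating pointwise deformations of the Brownian loop. For the first diffeology and simply connected $M$, the link with cyclic homology becomes an isomorphism:

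$$(1.3)\qquad HC^-(\Omega(M))\cong H^*(\Lambda[z],d+z\iota).$$

One point of definition must be settled. In [21], loops are smoothed by $R_N\gamma=\pi(\rho_N*\gamma)$, a convolution followed by the projection onto $M$. To pull back a stochastic form by a retraction $H$, one needs convergence along $HR_N\phi$, whereas the definition supplies convergence along $R_NH\phi$. The proof of Proposition 3.4 in [21] uses the latter sequence. We do not know how to pass from it to the former, for either diffeology. There are three natural remedies:

(a) require convergence also along the deformations of the smoothed plots;

(b) keep the definition of [21], but change the direction of projection on small loops so that smoothing commutes with the retraction;

(c) keep $R_N$, and admit as stochastic forms all limits of regular forms.

The complex (c) contains the stochastic forms of [21], and it is where the primitives constructed there lie. We prove (1.1) under each convention, and (1.2) and (1.3) under (a) and (c). For the unmodified complex, we prove that restriction to $M$ is onto in cohomology and that every class in its kernel has a primitive in the sense (c). For series of Chen forms and Bismut–Chern characters, the primitive lies in the unmodified complex. We leave open whether this is always so.

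Our main observation is that a homotopy need not preserve the plots. It suffices that it depend nonlocally on the loop through finitely many Fourier coefficients. We treat these as deterministic parameters and substitute their random values afterwards. Such substitutions are classical in anticipating calculus [23]. We also borrow the inversion argument of [16], Paradan's equivariant partition of unity [24], and the use of rough paths for anticipating integrals [5]. For centers of mass and mollifying homotopies on deterministic loop spaces, see Stacey [25, 26].

**2. Study of the stochastic forms.** Let $M\subset\mathbb R^\ell$ be a compact submanifold without boundary, and let $S^1=\mathbb R/\mathbb Z$. Write $M_t$ for the open $t$-neighborhood of $M$. Choose $\delta>0$ such that $M_{6\delta}$ is tubular, and a smooth map $\pi:\mathbb R^\ell\to\mathbb R^\ell$ equal to the nearest point projection on $M_{5\delta}$.

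Fix $0<\beta<\alpha<1$ and smooth even probability densities $\rho_N$ supported in $[-1/N,1/N]$. Fix a smooth function $\theta:[0,\infty)\to[0,1]$, equal to 1 on $[0,1]$, with compact support in $[0,2)$. Put $I=(-1,2)$. Convergence of smooth maps or forms means locally uniform convergence of all derivatives.

A plot of $L_\infty(M)$ is a smooth map $f:U\times S^1\to M$, with $U$ open in a Euclidean space, viewed as a family of loops $f(u)$. A form $\sigma$ is a collection of forms $f^*\sigma$ on the sets $U$, compatible with smooth changes of parameter. If $f^{\rm ext}(t,u)=f(u)(\cdot+t)$, then $f^*\iota\sigma$ is the restriction of $i_{\partial_t}(f^{\rm ext})^*\sigma$ to $t=0$. The rotation invariant forms make up a graded algebra $\Lambda_{\det}$, on which $d^2=\iota^2=d\iota+\iota d=0$. For a graded space $\Lambda$, we put $\widehat\Lambda=\prod_k\Lambda^k$, graded by parity.

The map $f\mapsto f^*\sigma$ is continuous. Indeed, if $f_n\to f$, the special curve lemma [17, 2.8] places a subsequence, at times tending to 0, on a smooth curve $c_t$ in $C^\infty(U\times S^1,\mathbb R^\ell)$ with $c_0=f$. The map $\pi\circ c$ is a plot near $\{0\}\times U$, so the pullbacks converge along that subsequence. In particular, pullbacks by random plots are measurable.

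DEFINITION 2.1. A *stochastic plot* is a random smooth map $\phi:U\to C^\alpha(S^1,\mathbb R^\ell)$ whose values are loops in $M$.

A *smoothed plot* is a sequence $(\phi^N)$ of random plots of $L_\infty(M)$ which converges in probability in $C^\infty(U,C^\beta)$. On each relatively compact part of $U$, we only require $\phi^N$ to be defined with probability tending to 1.

A *deformation* is a deterministic smooth map $G:V\times S^1\times M\to M$ with bounded derivatives, where $V$ is open in a Euclidean space. It acts on stochastic plots, and termwise on smoothed plots, by

$$(2.1)\qquad (G\phi)(v,u)(s)=G(v,s,\phi(u)(s)).$$

A nonempty set of stochastic or smoothed plots is *stable* if it is closed under deformations. It is *weakly stable* if it is closed under those which do not depend on $s$.

The action is well defined because composition with a smooth function is a smooth operation on Hölder spaces. Since $\|\rho_N*g-g\|_\beta\le CN^{\beta-\alpha}\|g\|_\alpha$, a set $\mathcal P$ of stochastic plots gives a set of smoothed plots $R\mathcal P=\{(R_N\phi):\phi\in\mathcal P\}$.

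Let $\gamma$ be the Brownian loop, whose law is the mixture of the Brownian bridges at $x$ with weight proportional to the heat kernel $p_1(x,x)\,dx$. Take $\alpha<1/2$. On each piece of a countable partition of the probability space, a plot of the first diffeology $\mathcal P_1$ of [21] is $F(u,s,\gamma(s+r))$, where $F$ is smooth with bounded derivatives and $r$ is locally constant in $u$. So $\mathcal P_1$ is stable, and it remains so if $\gamma$ is replaced by any random $\alpha$-Hölder loop.

The plots of the second diffeology $\mathcal P_2$ are obtained by iterating operations of the form

$$\gamma\longmapsto g\Big(u,\int F(u,\gamma(s_1),\dots,\gamma(s_n),\gamma(\cdot+r))\,ds_1\cdots ds_n\Big).$$

A deformation independent of $s$ is one more such operation, so $\mathcal P_2$ is weakly stable.

DEFINITION 2.2. For a set $\mathcal D$ of smoothed plots, $\Lambda(\mathcal D)$ consists of the $\sigma\in\Lambda_{\det}$ such that $(\phi^N)^*\sigma$ and $(\phi^N)^*\iota\sigma$ converge in probability for every $(\phi^N)\in\mathcal D$. A form is *regular* if this holds for all smoothed plots.

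The space $\Lambda(\mathcal D)$ is a subalgebra preserved by $d$ and $\iota$. The complexes of [21] are $\widehat\Lambda(R\mathcal P_1)$ and $\widehat\Lambda(R\mathcal P_2)$. Convention (a) replaces $R\mathcal P_1$ by the smallest stable set $\mathcal D_1$ containing it. The limits of the elements of $\mathcal D_1$ are still exactly the plots of $\mathcal P_1$.

Let $\sigma$ be regular. Interlacing two sequences shows that $\lim(\phi^N)^*\sigma$ depends only on $\phi=\lim\phi^N$, and we denote it by $\phi^*\sigma$. Deterministic sequences are smoothed plots, so $\phi^*\sigma$ is defined path by path.

DEFINITION 2.3. For a set $\mathcal P$ of stochastic plots, consider the sequences $(\sigma_N)$ of regular $k$-forms such that $\phi^*\sigma_N$ and $\phi^*\iota\sigma_N$ converge in probability for every $\phi\in\mathcal P$. Their quotient by the sequences for which all these limits vanish is denoted by $\overline\Lambda{}^k(\mathcal P)$. The product, $d$ and $\iota$ act termwise.

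This is convention (c). To relate it to [21], we use a polynomial substitute for the cutoff (2.18) of that paper. Fix an even integer $p>2/\beta$ and put

$$(2.2)\qquad Q(\gamma)=\int_{S^1}\int_{S^1}\frac{|\gamma(s)-\gamma(t)|^p}{|s-t|^3}\,ds\,dt,$$

where $|s-t|$ is the distance on the circle. This is a continuous, rotation invariant polynomial on $C^\beta$. The Garsia–Rodemich–Rumsey inequality [9] gives

$$(2.3)\qquad |\gamma(s)-\gamma(t)|\le C\,Q(\gamma)^{1/p}|s-t|^{1/p}.$$

LEMMA 2.4. *The formula $\sigma_N=\theta(Q/\sqrt N)\,R_N^*\sigma$ defines a map $\Lambda(R\mathcal P)\to\overline\Lambda(\mathcal P)$. It commutes with $d$ and $\iota$, and it preserves the limiting random form on every plot.*

PROOF. By (2.3), for large $N$ we have $|\rho_N*\gamma-\gamma|<\delta$ on $\{Q<2\sqrt N\}$. So $R_N$ is defined there, and it commutes with rotations. For fixed $N$, convolution is continuous from $C^\beta$ to $C^\infty$, so the continuity of pullbacks shows that $\sigma_N$ is regular. On a compact set of parameters, $\theta(Q\circ\phi/\sqrt N)=1$ for large $N$, and then $\phi^*\sigma_N=(R_N\phi)^*\sigma$. The same holds for $\iota\sigma$. $\square$

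LEMMA 2.5. *Let $X_N\to X$ in probability in a separable metric space, and let $Y_N$ be random elements of a Polish space. Suppose that, for almost every outcome, $Y_N$ converges along every subsequence along which $X_N\to X$. Then $Y_N$ converges in probability.*

PROOF. Every subsequence contains one along which $X_N\to X$ almost surely, and along it $Y_N$ converges almost surely. The union of two such subsequences is another one, so all these limits agree. $\square$

We may therefore treat countably many given convergences in probability as sure convergences, and fix the outcome. We call this *arguing pathwise*. It lets us substitute random parameters, because

$$(2.4)\qquad J_N\to J\ \text{ and }\ \omega_N\to\omega\quad\text{imply}\quad J_N^*\omega_N\to J^*\omega$$

for smooth maps and forms in finite dimension.

LEMMA 2.6. *Let $H_r$, $r\in I$, be maps from an invariant open set $Y\subset L_\infty(M)$ to $L_\infty(M)$ which commute with rotations. Suppose that $Hf:(r,u)\mapsto H_rf(u)$ is a plot for every plot $f$ of $Y$. For $\sigma\in\Lambda_{\det}$, put*

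$$f^*K\sigma=\int_0^1 i_{\partial_r}(Hf)^*\sigma\,dr.$$

*Then $K\sigma$ is an invariant form on $Y$, and*

$$(2.5)\qquad dK+Kd=H_1^*-H_0^*,\qquad \iota K+K\iota=0.$$

PROOF. The definition is compatible with rotations and changes of parameter. The first identity is the usual homotopy formula on $I\times U$. The second follows from $(Hf)^{\rm ext}=H(f^{\rm ext})$ and $i_{\partial_t}i_{\partial_r}=-i_{\partial_r}i_{\partial_t}$. $\square$

**3. Study of the fixed point set.** Let $j:M\to L_\infty(M)$ be the inclusion of the constant loops, and let $\Pi_x$ be the orthogonal projection onto $T_xM$. Near $x$, the manifold is a graph over $T_xM$. Hence there are $\varepsilon_0\in(0,\delta)$ and a smooth map $E(x,w)\in M$, defined for $w\in T_xM$ with $|w|<3\varepsilon_0$ and 2-Lipschitz in $w$, such that

$$\Pi_x(E(x,w)-x)=w,\qquad E(x,\Pi_x(y-x))=y\quad(y\in M,\ |y-x|<3\varepsilon_0).$$

By (2.3), we can choose $\varepsilon_1>0$ such that loops with $Q<2\varepsilon_1$ have diameter less than $\varepsilon_0/2$. Call these loops *small*. Fix $\varepsilon>0$ with $3\cdot2^p\varepsilon<\varepsilon_1$.

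Write $\bar\gamma=\int_0^1\gamma(s)\,ds$. A small loop has the coordinates

$$x=c(\gamma)=\pi(\bar\gamma),\qquad w=\Pi_x(\gamma-x).$$

We have $|\gamma-x|<\varepsilon_0$ and $\gamma=E(x,w)$. The loop $w$ has mean zero, because $\bar\gamma-x$ is normal at $x$. Put

$$(3.1)\qquad h_r\gamma=E(x,rw),\qquad r\in I.$$

Then $h_r$ commutes with rotations, $h_1$ is the identity, and $h_0=j\circ c$. Let $k$ be the operator which Lemma 2.6 associates with $h$.

The smoothing of convention (b) is

$$(3.2)\qquad R'_N\gamma=\pi\big(\vartheta\,E(x,\rho_N*w)+(1-\vartheta)\,\rho_N*\gamma\big),\qquad \vartheta=\theta(Q(\gamma)/\varepsilon_1).$$

It equals $R_N$ except on small loops. When $Q\le\varepsilon_1$, it projects $\rho_N*\gamma$ onto $M$ parallel to the normal space at $x$. For every stochastic plot $\phi$, the sequence $(R'_N\phi)$ is a smoothed plot with limit $\phi$.

LEMMA 3.1. (i) *There is a deformation $G$, independent of $s$ and with parameters $(r,a)\in I\times M_\delta$, such that $h_r\gamma(s)=G(r,\bar\gamma,\gamma(s))$ for all small loops.*

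(ii) *If $Q(\gamma)<3\varepsilon$ and $0\le r\le1$, then $h_rR'_N\gamma=R'_Nh_r\gamma$.*

PROOF. (i) Put $r'=1+(r-1)\theta(|y-\pi a|^2/\varepsilon_0^2)$. Set

$$G(r,a,y)=E\big(\pi a,\,r'\,\Pi_{\pi a}(y-\pi a)\big)\quad\text{if }|y-\pi a|<3\varepsilon_0/2,$$

and $G(r,a,y)=y$ otherwise. The two formulas agree when $\sqrt2\,\varepsilon_0\le|y-\pi a|<3\varepsilon_0/2$. So $G$ is smooth, with bounded derivatives. On a small loop, with $a=\bar\gamma$, we have $r'=r$.

(ii) Let $w'$ be $rw$ or $\rho_N*w$. It has mean zero, and $Q(w')\le Q(\gamma)$ by Jensen's inequality. Hence $Q(E(x,w'))\le2^pQ(\gamma)<\varepsilon_1$. The mean of $E(x,w')$ differs from $x$ by a normal vector of length at most $2\varepsilon_0$. So this loop has coordinates $(x,w')$, and both sides of the identity equal $E(x,r\rho_N*w)$. $\square$

The next lemma replaces the Čech spectral sequence of [21, Proposition 2.11]. It uses a 1-form built from a primitive of the loop, so no stochastic integral appears.

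LEMMA 3.2. *There is an odd series $\eta$ of regular forms such that $\Theta=1-D\eta$ equals 1 on $\{Q<\varepsilon\}$ and is supported in $\{Q\le2\varepsilon\}$.*

PROOF. Let $\Gamma$ be the primitive of $\gamma-\bar\gamma$ with mean zero. Define an invariant 1-form by

$$\xi_\gamma(v)=-\int_0^1\langle\Gamma(s),v(s)\rangle\,ds.$$

Integration by parts gives $\iota\xi=q$, where $q(\gamma)=\int_0^1|\gamma-\bar\gamma|^2\,ds$. The forms $\xi$, $q$ and $Q$ are continuous polynomials on $C^\beta$, so they are regular.

On nonconstant loops $q>0$, and $D\xi=q+d\xi$ is invertible as a formal series. Since $D^2\xi=0$, the series

$$\omega=\xi\wedge(D\xi)^{-1}=\sum_{n\ge0}(-1)^nq^{-n-1}\,\xi\wedge(d\xi)^n$$

satisfies $D\omega=1$ there. Put $\chi=\theta(Q/\varepsilon)$ and $\eta=(1-\chi)\omega$.

Each $(1-\chi)q^{-n-1}$ is a smooth function of $(Q,q)$ on $\{Q<\varepsilon\}\cup\{q>0\}$, and this set contains all the values of $(Q,q)$. So the components of $\eta$ are regular. Finally, $\Theta=\chi+d\chi\wedge\omega$. $\square$

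THEOREM 3.3. *Let $\Lambda$ be one of the following:*

(a) *$\Lambda(\mathcal D)$, for a weakly stable set $\mathcal D$ of smoothed plots;*

(b) *$\Lambda(R'\mathcal P)$, for a weakly stable set $\mathcal P$ of stochastic plots;*

(c) *$\overline\Lambda(\mathcal P)$, for a weakly stable set $\mathcal P$ of stochastic plots.*

*Then $j^*:(\widehat\Lambda,D)\to(\Omega(M),d)$ is a homotopy equivalence. In particular, this holds for both diffeologies of* [21].

PROOF. For $\omega\in\Omega(M)$ and $\sigma\in\widehat\Lambda_{\det}$, put

$$\mathcal E\omega=\Theta\wedge c^*\omega,\qquad \mathcal K\sigma=\eta\wedge\sigma+\Theta\wedge k\sigma.$$

The terms containing $\Theta$ are extended by zero outside the small loops. Each homogeneous component is a finite sum.

On small loops, $c^*\omega$ is the pullback of a smooth form on $\mathbb R^\ell$ by the invariant linear map $\gamma\mapsto\bar\gamma$. Hence $\mathcal E\omega$ has regular components, $D\mathcal E=\mathcal Ed$, and $j^*\mathcal E$ is the identity. Moreover,

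$$D(\eta\wedge\sigma)+\eta\wedge D\sigma=(1-\Theta)\wedge\sigma,$$

and (2.5) gives

$$D(\Theta\wedge k\sigma)+\Theta\wedge kD\sigma=\Theta\wedge(\sigma-c^*j^*\sigma).$$

Adding these identities, we obtain

$$(3.3)\qquad \sigma-\mathcal Ej^*\sigma=D\mathcal K\sigma+\mathcal KD\sigma.$$

Multiplication by regular forms preserves $\Lambda$. It remains to show that $\sigma\mapsto\Theta\wedge k\sigma$ acts on $\widehat\Lambda$. Since

$$\iota(\Theta\wedge k\sigma)=-d\Theta\wedge k\sigma-\Theta\wedge k\iota\sigma,$$

it is enough to prove convergence of the pullbacks of $\Theta'\wedge k\sigma$, where $\sigma\in\Lambda$ and $\Theta'$ is a regular form supported in $\{Q\le2\varepsilon\}$.

For a family $f$ of small loops, put $J_f(r,u)=(r,\overline{f(u)},u)$. Lemma 3.1(i) says that $hf=(Gf)\circ J_f$. So, when $f$ is a plot,

$$(3.4)\qquad f^*k\sigma=\int_0^1 i_{\partial_r}J_f^*(Gf)^*\sigma\,dr.$$

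*Case* (a). Let $(\phi^N)\in\mathcal D$ have limit $\phi$. By weak stability, $(G\phi^N)^*\sigma$ converges in probability. We argue pathwise. The open sets

$$O=\{Q\circ\phi<3\varepsilon\},\qquad O'=\{Q\circ\phi>2\varepsilon\}$$

cover $U$. Locally on $O'$, the form $(\phi^N)^*\Theta'$ vanishes for large $N$. Locally on $O$, the loops $\phi^N(u)$ are small for large $N$, and $J_{\phi^N}\to J_\phi$. By (2.4) and (3.4), $(\phi^N)^*k\sigma$ converges on $O$.

*Case* (b). Let $\phi\in\mathcal P$. Then $G\phi\in\mathcal P$, so $(R'_NG\phi)^*\sigma$ converges in probability. The set $O'$ is treated as before. On $O$, Lemma 3.1 gives

$$(R'_N\phi)^*k\sigma=\int_0^1 i_{\partial_r}J_\phi^*(R'_NG\phi)^*\sigma\,dr,$$

and we conclude pathwise by (2.4).

*Case* (c). The set of all smoothed plots is stable. So, by case (a), $\Theta'\wedge k\sigma$ is regular when $\sigma$ is. For such $\sigma$, take $f=R_n\phi$ in (3.4) and let $n\to\infty$. We find

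$$(3.5)\qquad \phi^*(\Theta'\wedge k\sigma)=\phi^*\Theta'\wedge\int_0^1 i_{\partial_r}J_\phi^*(G\phi)^*\sigma\,dr\quad\text{on }O,$$

while the left side vanishes on $O'$. Apply this pathwise to the terms of a sequence $(\sigma_N)$. Since $G\phi\in\mathcal P$, the operator $\mathcal K$ sends convergent sequences to convergent sequences and null sequences to null sequences.

The deformation $(a,y)\mapsto\pi(a)$, $a\in M_\delta$, shows that $j^*\sigma_N$ converges in $\Omega(M)$. Its limit defines $j^*$ on $\overline\Lambda(\mathcal P)$. The sequence $\mathcal Ej^*\sigma_N$ is equivalent to the constant sequence $\mathcal E(\lim j^*\sigma_N)$. Hence (3.3) passes to the quotient. $\square$

COROLLARY 3.4. *Let $\mathcal P$ be weakly stable. Restriction to $M$ is a split surjection from the cohomology of the unmodified complex $\widehat\Lambda(R\mathcal P)$ onto $H(M)$. A class lies in its kernel if and only if it has a primitive with components in $\overline\Lambda(\mathcal P)$.*

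PROOF. The map $\mathcal E$ gives the splitting. The rest follows from Lemma 2.4 and Theorem 3.3(c). $\square$

**4. Study of the skeleton map.** We now compare the complexes before localization. In place of the retraction onto the constant loops, we use a homotopy of the whole loop space whose endpoint has locally finite rank.

Let $\Phi_m$ be the Fejér kernel of degree $m$. By (2.3), there are integers $m_0\le m_1\le\cdots$ such that

$$\|\Phi_{m_n}*\gamma-\gamma\|_\infty<\delta\quad\text{whenever }Q(\gamma)\le n+1.$$

Let $(\lambda_n)_{n\ge0}$ be a smooth partition of unity on $[0,\infty)$, with $\lambda_n$ supported in $(n-1,n+1)$. For a $\beta$-Hölder loop in $M$ and $r\in I$, put

$$(4.1)\qquad T\gamma=\sum_n\lambda_n(Q(\gamma))\,\Phi_{m_n}*\gamma,\qquad H_r\gamma=\pi\big(\gamma+(1-r)(T\gamma-\gamma)\big).$$

The sum is locally finite, and $\|T\gamma-\gamma\|_\infty<\delta$. So $H$ satisfies the hypotheses of Lemma 2.6 on all of $L_\infty(M)$. Let $K$ be its operator. The map $H_1$ is the identity, and we write $S=H_0=\pi\circ T$.

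Let $V_n$ be the set of $\mathbb R^\ell$-valued trigonometric polynomials of degree at most $m_n$ and supremum norm less than $1+\max_M|y|$. It is a bounded open set in a finite-dimensional space. Let $V'_n$ be the open subset of those with values in $M_\delta$, and let $\pi_n$ be the deterministic plot $a\mapsto\pi\circ a$ on $V'_n$. If $Q(\gamma)<n$, then $T\gamma\in V'_n$.

Choose a smooth compactly supported map $\kappa:\mathbb R^\ell\to\mathbb R^\ell$, with $|\kappa|\le2\delta$, equal to the identity on the ball of radius $\delta$. Then

$$G_n(r,a,s,y)=\pi\big(y+(1-r)\kappa(a(s)-y)\big),\qquad(r,a)\in I\times V_n,$$

is a deformation. For a family of loops $f$, put $\tilde J_f(r,u)=(r,Tf(u),u)$. On $\{Q\circ f<n\}$ we have $Sf=\pi_n\circ Tf$ and $Hf=(G_nf)\circ\tilde J_f$. So, when $f$ is a plot, we have on this set

$$(4.2)\qquad f^*S^*\sigma=(Tf)^*\pi_n^*\sigma,\qquad f^*K\sigma=\int_0^1 i_{\partial_r}\tilde J_f^*(G_nf)^*\sigma\,dr.$$

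We next define the *skeleton map* $\mathrm{sk}:\Lambda\to\Lambda_{\det}$. For $\Lambda(\mathcal D)$ it is the inclusion. Suppose that $\mathcal P$ is stable and that $(\sigma_N)\in\overline\Lambda(\mathcal P)$. A deterministic plot $f$, restricted to a relatively compact open set, is a deformation which does not depend on $y$. Hence $f^*\sigma_N$ converges, and the limits define an invariant form $\mathrm{sk}(\sigma_N)$. This map commutes with $d$. It commutes with $\iota$ because $f^{\rm ext}$ is also a deterministic plot.

THEOREM 4.1. *Let $\Lambda$ be $\Lambda(\mathcal D)$ or $\overline\Lambda(\mathcal P)$, with $\mathcal D$ or $\mathcal P$ stable. Then $S^*$ maps $\Lambda_{\det}$ into the regular forms, and $K$ acts on $\Lambda$. The algebra homomorphisms $\mathrm{sk}$ and $S^*$ commute with $d$ and $\iota$, and*

$$(4.3)\qquad 1-S^*\mathrm{sk}=dK+Kd\ \text{ on }\Lambda,\qquad 1-\mathrm{sk}\,S^*=dK+Kd\ \text{ on }\Lambda_{\det},$$

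*with $\iota K+K\iota=0$ on both spaces.*

PROOF. Let $(\phi^N)$ be a smoothed plot with limit $\phi$, and argue pathwise. The open sets $O_n=\{Q\circ\phi<n\}$ cover $U$. Locally on $O_n$, we have $Q\circ\phi^N<n$ for large $N$, and $T\phi^N\to T\phi$ as smooth maps into $V'_n$.

By (2.4) and the first formula in (4.2), $(\phi^N)^*S^*\sigma$ converges for every $\sigma\in\Lambda_{\det}$. Since $S$ commutes with rotations, $\iota S^*\sigma=S^*\iota\sigma$. So $S^*\sigma$ is regular.

Now let $(\phi^N)\in\mathcal D$ and $\sigma\in\Lambda(\mathcal D)$. By stability, $(G_n\phi^N)^*\sigma$ converges in probability for each $n$. These are countably many convergences, so we may again argue pathwise. By the second formula in (4.2), $(\phi^N)^*K\sigma$ converges on each $O_n$. The same applies to $\iota K\sigma=-K\iota\sigma$. Thus $K$ preserves $\Lambda(\mathcal D)$, and (4.3) follows from (2.5).

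In particular, $K$ preserves the regular forms. For regular $\sigma$, both formulas in (4.2) extend to $f=\phi\in\mathcal P$ by passing to the limit, as in (3.5). Since $G_n\phi\in\mathcal P$, the second formula shows that $K$ acts termwise on $\overline\Lambda(\mathcal P)$.

Finally, if $\sigma=\mathrm{sk}(\sigma_N)$, then $\pi_n^*\sigma_N\to\pi_n^*\sigma$ for each $n$, and likewise after applying $\iota$. By the first formula, $(S^*\sigma_N)$ is equivalent to the constant sequence $S^*\sigma$. Applying (2.5) termwise gives (4.3). $\square$

COROLLARY 4.2. *Under the hypotheses of Theorem 4.1, the skeleton map is a homotopy equivalence for each of the complexes $(\Lambda,d)$, $(\Lambda[z],d+z\iota)$, $(\Lambda,D)$ and $(\widehat\Lambda,D)$. In particular, there are algebra isomorphisms*

$$H^*(\Lambda,d)\cong H^*(L_\infty(M);\mathbb R),\qquad H^*(\Lambda[z],d+z\iota)\cong H^*_{S^1}(L_\infty(M);\mathbb R).$$

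PROOF. The operator $K$ has degree $-1$ and anticommutes with $\iota$, so it is a homotopy for each of these differentials. For $\Lambda_{\det}$, the displayed isomorphisms are the de Rham and Cartan theorems on the Fréchet manifold $L_\infty(M)$; see [10], [16] and [17, Section 34]. $\square$

REMARK. If $M$ is simply connected, inverting $z$ in $H^*_{S^1}(L_\infty(M);\mathbb R)$ gives $\mathbb R[z,z^{-1}]$, by Goodwillie's theorem [11]. The complex $(\Lambda,D)$ of finite sums therefore has cohomology $\mathbb R$. So formal series are necessary in Theorem 3.3.

**5. Study of the iterated integrals.** In this section $\gamma$ is the Brownian loop and $1/3<\beta<\alpha<1/2$. We assume that $\int|\rho_N'|\le CN$, as is the case for the usual mollifiers. This implies $\rho_N\le CN$.

Let $\mathcal D_*$ be the set of smoothed plots of the form

$$(5.1)\qquad \phi^N(u)(s)=G\big(u,s,[\rho_N*F(u,\cdot,\gamma(\cdot+r))](s)\big).$$

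Here $F$ and $G$ are *random* smooth maps with Euclidean values, and $r$ is random and locally constant in $u$. All three may depend on the whole of $\gamma$. The set $\mathcal D_*$ is stable. It contains $\mathcal D_1$, $R\mathcal P_i$ and $R'\mathcal P_i$ for $i=1,2$, since averages over the loop can be absorbed into $F$ and $G$.

Let $C=\bigoplus_n\Omega(M)\otimes(\Omega(M)/\mathbb R)^{\otimes n}$ be the Hochschild complex, graded by $\sum\deg\omega_i-n$, with boundary $b$ and Connes operator $B$. Put $HC^-(\Omega(M))=H(C[[z]],b+zB)$, where the series are homogeneous. If $e_s$ denotes evaluation at time $s$, the equivariant Chen forms are

$$\Sigma(\omega_0\otimes\cdots\otimes\omega_n)=\int_0^1ds\int_{s<s_1<\cdots<s_n<s+1}e_s^*\omega_0\wedge\iota e_{s_1}^*\omega_1\wedge\cdots\wedge\iota e_{s_n}^*\omega_n\,ds_1\cdots ds_n.$$

With the signs of [10], we have $\Sigma b=d\Sigma$ and $\Sigma B=\iota\Sigma$. For simply connected $M$, it is proved there that $\Sigma$ induces isomorphisms

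$$(5.2)\qquad H(C,b)\cong H(\Lambda_{\det},d),\qquad HC^-(\Omega(M))\cong H(\Lambda_{\det}[z],d+z\iota).$$

Let $P$ be a smooth idempotent complex matrix function on $M$. Put $A=[P,dP]$ and $\mathcal R=dA+A\wedge A$. The Bismut–Chern character is

$$(5.3)\qquad \mathrm{BCh}(P)=\mathrm{tr}(e_0^*P\,Z_1),\qquad \dot Z_s=Z_s(\iota e_s^*A+e_s^*\mathcal R),\quad Z_0=1.$$

It is invariant and $D$-closed, and it restricts on $M$ to the Chern character form $\mathrm{tr}(P\exp\mathcal R)$ [3, 10].

Call a sequence of smooth paths on a compact interval *admissible* if their initial points converge and their canonical lifts converge in the $\beta$-Hölder rough path metric. We use the following standard facts [8, Chapters 9 and 10]. Admissibility is preserved by applying a smooth map, by adjoining the integrals of smooth 1-forms, and by adjoining a sequence which converges in $C^{2\beta}$. The iterated integrals of an admissible sequence converge uniformly in their endpoints. The solutions of linear equations driven by it also converge uniformly.

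The next lemma is a Wong–Zakai statement of a familiar kind. We prove the version we need.

LEMMA 5.1. *On every bounded interval, the canonical lifts of $\rho_N*\gamma$ converge in probability in the $\beta$-Hölder rough path metric.*

PROOF. By Chen's relation and the rotation invariance of the law, it suffices to treat $[1/4,1/2]$. On $[0,3/4]$, the law of $\gamma$ has a bounded density with respect to that of the stationary Brownian motion $x$ on $M$. So we may work with $x$. In $\mathbb R^\ell$, it is a semimartingale whose drift and bracket have bounded densities.

Put $h=2/N$ and $\rho(a)=\rho_N(a-1/N)$. The process $x^N=\rho*x$ is adapted, and it is $\rho_N*x$ delayed by $1/N$. With $y=x-x^N$ and $\tilde\rho(a)=\int_a^h\rho$, we have

$$y_t=\int_{t-h}^t\tilde\rho(t-v)\,dx_v,\qquad \dot x^N_t=\int_{t-h}^t\rho(t-v)\,dx_v.$$

Below, $O(\cdot)$ refers to moment norms of every order, and $x_{s,t}=x_t-x_s$. The Burkholder inequality gives $y_t=O(h^{1/2})$, $\dot x^N_t=O(h^{-1/2})$ and $x^N_{s,t}=O(|t-s|^{1/2})$.

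Let $\mathcal A_{s,t}=\int_s^tx_{s,v}\wedge dx_v$, and define $\mathcal A^N$ from $x^N$ in the same way. If $t-s\le h$, both are $O(t-s)$. If $t-s\ge h$, integration by parts gives

$$\mathcal A_{s,t}-\mathcal A^N_{s,t}=x^N_{s,t}\wedge y_t-y_s\wedge x_{s,t}+\int_s^ty_v\wedge dx_v+\int_s^tW_v\,dv,$$

where $W_v=y_v\wedge\dot x^N_v=O(1)$. The first three terms are $O(\sqrt{h(t-s)})$.

Let $(\mathcal F_t)$ be the filtration of $x$. In $\mathbb E[W_v\mid\mathcal F_{v-h}]$, the product of the two martingale parts contributes nothing, because the bracket is symmetric. The remaining terms contain a drift and are $O(h^{1/2})$.

Put $W'_v=W_v-\mathbb E[W_v\mid\mathcal F_{v-h}]$. For each $v\in[s,s+h)$, the variables $W'_{v+nh}$ with $v+nh\le t$ are martingale differences, and there are at most $2(t-s)/h$ of them. Their sum is $O(\sqrt{(t-s)/h})$. Integrating in $v$ shows that the fourth term is also $O(\sqrt{h(t-s)})$.

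Consequently, for $0\le\nu\le1/2$,

$$y_{s,t}=O(h^\nu|t-s|^{1/2-\nu}),\qquad \mathcal A_{s,t}-\mathcal A^N_{s,t}=O(h^\nu|t-s|^{1-\nu}).$$

The symmetric part of the second level is determined by the increments. Take $\nu>0$ small. Kolmogorov's criterion for the rough path distance [7, Theorem 3.3] then shows that the lifts of $x^N$ converge on $[1/4,3/4]$ to the Stratonovich lift of $x$. That lift is $\alpha$-Hölder, so its translates by $1/N$ converge to it in the $\beta$-Hölder metric. This removes the delay. $\square$

THEOREM 5.2. *The Chen forms and the components of the Bismut–Chern characters belong to $\Lambda(\mathcal D_*)$, complexified in the second case.*

PROOF. By Lemmas 2.5 and 5.1, we may fix the outcome and assume that $\rho_N*\gamma$ is admissible on every bounded interval. The maps $F$ and $G$ and the shift $r$ in (5.1) are then fixed.

Continuous functions $g_N$ on $U$ converge locally uniformly as soon as $g_N(u_N)$ converges for every sequence $u_N$ convergent in $U$. Fix such a sequence and an integer $n$. Put

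$$X(s)=(u_N,s,\gamma(s+r)),\qquad X^N=\rho_N*X.$$

Since $\rho_N$ is even, convolution leaves the first two components unchanged. So $X^N$ is admissible.

Let $f$ collect the derivatives of $F$ in $u$ of order at most $n$, and put $\Delta^N=\rho_N*f(X)-f(X^N)$. For $|t-s|\le1/N$, the Taylor remainder

$$\mathcal T(s,t)=f(X(t))-f(X^N(s))-f'(X^N(s))\big(X(t)-X^N(s)\big)$$

is bounded by $CN^{-2\alpha}$. Since $\int\rho_N=1$ and $\int\rho'_N=0$, we have

$$\Delta^N(s)=\int\rho_N(s-t)\,\mathcal T(s,t)\,dt,\qquad \dot\Delta^N(s)=\int\rho'_N(s-t)\,\mathcal T(s,t)\,dt.$$

Thus $|\Delta^N|\le CN^{-2\alpha}$ and $|\dot\Delta^N|\le CN^{1-2\alpha}$. By interpolation, $\|\Delta^N\|_{2\beta}\le CN^{2\beta-2\alpha}\to0$. So $(X^N,\rho_N*f(X))$ is admissible.

By the chain rule, the jet $Y^N=(\partial_u^a\phi^N(u_N))_{|a|\le n}$ is a fixed smooth function of this path. It is therefore admissible on $[0,2]$.

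Extend the forms on $M$ to $\mathbb R^\ell$. At $u_N$, the coefficients of $(\phi^N)^*e_s^*\omega$ and their derivatives of order less than $n$ are smooth functions of $Y^N(s)$. Those of $(\phi^N)^*\iota e_s^*\omega\,ds$ are smooth 1-forms evaluated on $dY^N(s)$. Hence each such derivative of the pullback of a Chen form is a finite sum of terms

$$\int_0^1g(Y^N(s))\,\mathcal I^N_{s,s+1}\,ds,$$

where $g$ is smooth and $\mathcal I^N$ is an iterated integral of an admissible sequence. These terms converge.

The pullback of $Z$ in (5.3), together with its derivatives in $u$, solves a finite-dimensional linear system driven by an admissible sequence. So it converges too. Since $n$ was arbitrary, the pullbacks converge with all their derivatives.

The interior products converge because $\iota\Sigma=\Sigma B$ and $\iota\,\mathrm{BCh}=-d\,\mathrm{BCh}$. $\square$

For our kernels, this contains Theorems 2.10 and 3.9 of [21]. It requires no Sobolev regularity of $F$ or $G$ as functionals of the loop.

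THEOREM 5.3. *Let $\Lambda$ be $\overline\Lambda(\mathcal P_1)$, or $\Lambda(\mathcal D)$ for a stable set $\mathcal D\subset\mathcal D_*$, such as $\mathcal D_1$.*

(i) *If $M$ is simply connected, $\Sigma$ induces isomorphisms*

$$H(C,b)\cong H(\Lambda,d),\qquad HC^-(\Omega(M))\cong H(\Lambda[z],d+z\iota).$$

(ii) *For every $M$, the Bismut–Chern character induces an isomorphism*

$$K^0(M)\otimes\mathbb C\cong H^{\rm ev}(\widehat\Lambda,D)\otimes\mathbb C.$$

(iii) *Let $\sigma$ be a $D$-closed series whose components are polynomials in Chen forms and components of Bismut–Chern characters. For $i=1,2$, it is exact in the unmodified complex $\widehat\Lambda(R\mathcal P_i)\otimes\mathbb C$ if and only if $j^*\sigma$ is exact.*

PROOF. By Theorem 5.2 and Lemma 2.4, $\Sigma$ takes values in $\Lambda$, and $\mathrm{BCh}$ in $\widehat\Lambda\otimes\mathbb C$. Their skeletons are the deterministic forms, since $R_Nf\to f$ for every deterministic plot $f$.

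Part (i) follows from (5.2) and Corollary 4.2. Part (ii) follows from Theorem 3.3 and the Chern character isomorphism on $M$. For (iii), note that $\sigma$ has components in $\Lambda(\mathcal D_*)\otimes\mathbb C$. If $j^*\sigma$ is exact, Theorem 3.3(a) gives a primitive with components in the same space, which is contained in $\Lambda(R\mathcal P_i)\otimes\mathbb C$. The converse follows by restriction to $M$. $\square$
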